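\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\px}{\partial_x}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\hil}{\mathbf{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\sgn}{sgn}

\title[Blow-up in the asymptotic equation for vorticity fronts]{On the blow-up of all localized solutions of the asymptotic equation for vorticity fronts}
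\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Small-slope vorticity fronts in the two-dimensional Euler equations and small solutions of the Burgers-Hilbert equation are governed, on cubic timescales, by a single nonlocal asymptotic equation. Its numerical solutions form singularities, which are identified with the onset of filamentation. This paper proves that every nonzero smooth, localized solution of the equation on the line blows up in finite time. Consequently, every localized disturbance of a flat front with a fixed profile and amplitude $\ve\to0$ steepens by an arbitrarily large factor in a time of order $\ve^{-2}$. The proof rests on an algebraic inequality showing that energy travels strictly faster than mass, which leads to a Riccati inequality for a weighted modified energy.
\end{abstract}

\maketitle

\section{Introduction}

A vorticity front is a curve $y=\vp(x,t)$ across which the vorticity of a planar, incompressible, inviscid flow jumps from one constant to another. With a suitable unit of time, its contour dynamics equation is \cite{HMSZ}
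\begin{equation}\label{cde}
\vp_t+\frac m2\px(\vp^2)+\frac1{2\pi}\int[\vp_x(x)-\vp_x(y)]\log\Big[1+\frac{(\vp(x)-\vp(y))^2}{(x-y)^2}\Big]dy=\hil[\vp].
\end{equation}
Here $\hil$ is the Hilbert transform, and $m$ is the ratio of the sum of the two vorticities to their difference. Biello and Hunter \cite{BH} proposed the Burgers-Hilbert equation
\begin{equation}\label{bh}
\vp_t+\frac{\sqrt{m^2+1}}2\px(\vp^2)=\hil[\vp]
\end{equation}
as an effective model for fronts of small slope. Both equations have asymptotic solutions $\vp\approx\ve e^{t\hil}v(x,\tau)$ with $\tau=(m^2+1)\ve^2t/6$, where, with $\Lambda=|\px|$,
\begin{equation}\label{cub}
v_\tau+\px F(v)=0,\qquad F(v)=3v^2\Lambda v-3v\Lambda v^2+\Lambda v^3=\frac1\pi\int\frac{(v(x)-v(y))^3}{(x-y)^2}\,dy .
\end{equation}
Hunter, Moreno-Vasquez, Shu and Zhang \cite{HMSZ} proved that this approximation holds for as long as $v$ is smooth.

Equation \eqref{cub} goes back, in a spatially periodic form, to Dritschel \cite{Dr}. He found numerically that shallow disturbances steepen and shed filaments after a time proportional to the inverse square of their slope. Computations for the asymptotic equation itself indicate that the slope becomes infinite in finite time \cite{BH,DCG}. The rigorous theory includes local smooth solutions \cite{CDG,HS,HMSZ} and, in the periodic case, global weak solutions and traveling waves \cite{Ca,CDG}. We know of no earlier proof that any smooth solution breaks down. For \eqref{bh}, small solutions persist for times of order $\ve^{-2}$ \cite{HI,HITW}, and the singularities in \cite{CCG,SW,Ya} arise from data that are far from this weakly nonlinear regime.

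In this paper, we prove that \emph{every} nonzero smooth, localized solution of \eqref{cub} on $\R$ blows up (see Theorem~\ref{thm:main}). It follows that unbounded steepening on the cubic timescale is the fate of every localized profile in both \eqref{cde} and \eqref{bh} (see Theorem~\ref{thm:front}).

Equation \eqref{cub} conserves the mass and energy
\[
M(v)=\int v^2dx,\qquad \cH(v)=\frac1{8\pi}\iint\frac{(v(x)-v(y))^4}{(x-y)^2}\,dx\,dy=\frac14\ip{F(v)}{v},
\]
and the center of mass moves with the constant speed $8\cH/M$. We find a center of energy that moves at least $13/12$ times as fast. The front of a wave therefore contains more energy per unit mass than the wave as a whole, so it moves faster still. The resulting acceleration runs away in finite time.

The comparison of the two centers is modeled on Tao's monotonicity formula for defocusing KdV equations \cite{Tao}; see also \cite{KK,KS}. There it produces dispersion rather than singularities. Our last step is a concavity argument of the kind used by Levine \cite{Le} and Sideris \cite{Si}, and the use of a modified energy to avoid a loss of derivatives follows \cite{HITW}. The main new ingredient is the inequality for the nonlocal energy flux in Proposition~\ref{prop:key}.

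\section{Statement of the main theorems}

Let $H^\infty=\bigcap_nH^n(\R)$, and let $\mathcal X$ be the space of real functions $v$ with $x^n\px^nv\in H^\infty$ for all $n\ge0$. This space contains the real Schwartz functions. Unlike the Schwartz class, it is preserved by \eqref{cub}. Each $v_0\in\mathcal X$ has a unique maximal solution $v\in C^1([0,T_*);H^\infty)$ (see Appendix~\ref{app:local}).

\begin{theorem}\label{thm:main}
If $v_0\in\mathcal X$ and $v_0\ne0$, then $T_*<\infty$ and
\[
\limsup_{\tau\to T_*}\|v_x(\cdot,\tau)\|_{L^\infty}=\infty .
\]
Moreover, there is an absolute constant $C$ such that $T_*\le C\ell M(v_0)/\cH(v_0)$ whenever $v_0$ is supported in an interval of length $\ell$.
\end{theorem}

No condition on the size, sign or symmetry of $v_0$ is needed. The last bound says that a wave breaks down before it has traveled a fixed multiple of its own width. Localization is essential, since $\cos(x-6\tau/4)$ is a global periodic solution.

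\begin{theorem}\label{thm:front}
Let $0\neq v_0\in\mathcal X$ and $\tau_*=6T_*/(m^2+1)$. Let $\vp^\ve$ be the maximal $H^3$-solution of either \eqref{cde} or \eqref{bh} with initial data $\ve v_0$. For every $A>\|v_0'\|_{L^\infty}$ and all sufficiently small $\ve>0$, the time
\[
t_{\ve,A}=\inf\{t>0:\|\vp^\ve_x(\cdot,t)\|_{L^\infty}>A\ve\}
\]
lies in the interval of existence of $\vp^\ve$ and is less than $\tau_*/\ve^2$. Furthermore,
\[
\lim_{A\to\infty}\liminf_{\ve\to0}\ve^2t_{\ve,A}=\tau_* .
\]
\end{theorem}

\begin{proof}
We use \cite[Theorem 2.1]{HMSZ}. It states that if $v\in C([0,T];H^8)$ solves \eqref{cub}, then, for small $\ve$, the solution $\vp^\ve$ exists for $0\le\tau\le T$ and $\|\vp^\ve-\ve e^{t\hil}v\|_{H^3}\le C\ve^2$ there. For each $T<T_*$, this gives $\|\vp_x^\ve\|_{L^\infty}\le C(T)\ve$ for $\tau\le T$, which proves the lower bound. Given $A$, Theorem~\ref{thm:main} provides $T<T_*$ with $\|v_x(\cdot,T)\|_{L^\infty}>A+1$. Let $t$ be the last multiple of $2\pi$ for which $\tau\le T$. Then $e^{t\hil}$ is the identity, so $\|\vp^\ve_x(\cdot,t)\|_{L^\infty}>A\ve$ for small $\ve$.
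\end{proof}

We do not prove that $\vp^\ve$ overturns for a fixed $\ve$. Nor do we determine the form of the singularity or treat periodic data.

In Section~\ref{sec:key}, we prove the flux inequality. Sections~\ref{sec:tri} and \ref{sec:loc} transfer it to weighted spaces, and Section~\ref{sec:energy} contains the modified energy estimates and the proof of Theorem~\ref{thm:main}. The appendices contain the local theory and an algebraic identity.

We write $\hat f(k)=\int fe^{-ikx}dx$, and $\ip\cdot\cdot$ is the $L^2$ inner product. The trilinear operator with symbol $\sigma$ is
\[
(f_1,f_2,f_3)\mapsto\frac1{(2\pi)^3}\int\sigma(k_1,k_2,k_3,k_4)\hat f_1(k_1)\hat f_2(k_2)\hat f_3(k_3)e^{-ik_4x}dk_1dk_2dk_3,\qquad k_4=-k_1-k_2-k_3 .
\]
When its three arguments coincide, we write only one. We let $P_j$, $j\ge0$, be a Littlewood-Paley decomposition with nonnegative even symbols, supported in $2^{j-1}\le|k|\le2^{j+1}$ for $j\ge1$.

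\section{An inequality for the energy flux}\label{sec:key}

The operator $F$ has symbol $\mathfrak m=\sum_{i\le4}|k_i|-\sum_{j\le3}|k_4+k_j|$. Let $E$ be the operator with symbol
\begin{equation}\label{defE}
e=k_4\sum_{i=1}^3\frac{|k_i|\,d_i}{|k_1|+\dots+|k_4|},\qquad d_i=\sgn k_4-\sgn k_i-\sum_{j\le3,\ j\ne i}\sgn(k_4+k_j).
\end{equation}
To motivate this definition, assign the energy of each four-wave interaction to the mean of the four positions, weighted by the $|k_i|$. The first moment of the energy then formally has derivative $\frac12\|F\|_{L^2}^2+\ip EF$.

\begin{proposition}\label{prop:key}
If $u$ is a real Schwartz function and $\hat u$ vanishes near $0$, then
\begin{equation}\label{key}
\|F(u)-E(u)\|_{L^2}^2\le\frac32\|F(u)\|_{L^2}^2,\qquad \sum_{j\ge1}2^{2j}\|P_ju\|_{L^6}^6\le C\|F(u)\|_{L^2}^2 .
\end{equation}
\end{proposition}

\begin{proof}
In this proof and in Appendix~\ref{app:tri}, the letters $r,s,t$ denote positive frequencies. By reality, it suffices to consider outputs $r=-k_4>0$. Both symbols vanish unless exactly two input frequencies are positive. Suppose that the inputs are $p,p',-s$, where $p+p'=r+s$. Checking which frequency is smallest, we find that
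\[
\mathfrak m=2\min(r,s,p,p'),\qquad e=\frac r{r+s}\big[2s(\partial_r-\partial_s)+1\big]\min(r,s,p,p').
\]
Define
\[
\xi(r,s)=\int_r^s\hat u(p)\hat u(r+s-p)\,dp,\qquad \eta(\sigma;r,s)=\xi(\sigma,r+s-\sigma)-\xi(r,s),
\]
\[
\Phi(r,s)=\int_0^r\xi(\sigma,r+s-\sigma)\,d\sigma=\int_0^{r+s}\min(r,s,p,r+s-p)\,\hat u(p)\hat u(r+s-p)\,dp .
\]
Then $(\partial_r-\partial_s)\Phi=\xi$ and $\Phi-r\xi=\int_0^r\eta\,d\sigma$. Hence, with $c=6/(2\pi)^2$, we have $\hat F=cZ_0$ and $\hat F-\hat E=\frac c2(Z_1+2Z_2)$, where
\[
Z_0(r)=\int_0^\infty\Phi\,\overline{\hat u(s)}\,ds,\quad Z_1(r)=\int_0^\infty\frac r{r+s}\Phi\,\overline{\hat u(s)}\,ds,\quad Z_2(r)=\frac1r\int_0^r\!\int_0^\infty\frac r{r+s}\,s\eta\,\overline{\hat u(s)}\,ds\,d\sigma .
\]

Jensen's inequality for the probability measure $re^{-ry}dy$ on $(0,\infty)$, applied to the Laplace transform of a function $f$, gives
\[
\Big|\int_0^\infty\frac r{r+s}f(s)\,ds\Big|^2\le\int_0^\infty\!\!\int_0^\infty\frac r{r+s+t}f(s)\overline{f(t)}\,ds\,dt .
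\]
Set $K=r+s+t$, $\Phi_3=\Phi(r,s)\hat u(t)$ and $\eta_3=\eta(\sigma;r,s)\hat u(t)$, and let a tilde denote the interchange of $s$ and $t$. Using also Jensen's inequality in $\sigma$, we obtain
\[
\|Z_0\|^2=\iiint\Phi_3\overline{\tilde\Phi_3},\qquad
\|Z_1\|^2\le\iiint\frac rK\Phi_3\overline{\tilde\Phi_3},\qquad
\|Z_2\|^2\le\iiint\frac{st}K\int_0^r\eta_3\overline{\tilde\eta_3}\,d\sigma .
\]
On each triangle $r+s+t=K$, these integrals are Hermitian forms with real coefficients in the symmetric function $\psi=\hat u(r)\hat u(s)\hat u(t)$. They have the same homogeneity in $K$. We apply Lemma~\ref{lem:tri} to the real and imaginary parts of $\psi$ and integrate over $K$, which gives $\|Z_1\|^2+2\|Z_2\|^2\le2\|Z_0\|^2$. Thus
\[
\|Z_1+2Z_2\|^2\le3\big(\|Z_1\|^2+2\|Z_2\|^2\big)\le6\|Z_0\|^2,
\]
and the first inequality follows.

Lemma~\ref{lem:tri} also shows that $\|Z_0\|^2=\iiint|\omega|^2$, where $\partial_s\partial_t\omega=2\psi$ at fixed $K$. Let $\Psi_j$ be the positive-frequency part of $P_ju$. The Fourier transform of $\Psi_j^3$ is supported in $K\approx2^j$. Its value at $K$ is the integral of $\psi$ against a bump function at scale $2^j$ in the interior of the triangle. After two integrations by parts, this value is at most $C2^{-j}\|\omega\|_{L^2(r+s+t=K)}$. Plancherel's theorem and summation over $j$ give the second inequality.
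\end{proof}

\section{Trilinear estimates}\label{sec:tri}

We first remove the long-range part of $\Lambda$. Fix a real, even function $\chi$ with $\hat\chi\in C_c^\infty$ and $\int\chi^6dx=1$, and set
\[
\kappa=\chi^4*\chi^2,\qquad\lambda=\frac1{2\pi}|\cdot|*\hat\kappa .
\]
Then $\lambda$ is smooth and even, and $\lambda(k)=|k|$ for large $|k|$. Let $L$ be the multiplier with symbol $\lambda$, and let $\cK=\Lambda-L$. We define $F_L$ by replacing $\Lambda$ with $L$ in $F$. Its symbol is
\[
\mathfrak m_L(k_1,k_2,k_3)=\sum_{i\le 3}\lambda(k_i)-\sum_{i<j\le3}\lambda(k_i+k_j)+\lambda(k_1+k_2+k_3).
\]

Let $[k]$ be a smooth, even, positive function equal to $|k|$ for $|k|\ge1$. For arbitrary $k\in\R^4$, let $k^{(i)}$ denote $k$ with its $i$th entry omitted, and put
\[
g_i(k)=\frac{[k_i]}{[k_1]+\dots+[k_4]},\qquad\mu(k)=\sum_{i=1}^4g_i(k)\,\mathfrak m_L(k^{(i)}).
\]
Let $\cT_n$ be the trilinear operator with symbol $i^n\partial_{k_4}^n\mu$. On the hyperplane $\sum k_i=0$, the four values $\mathfrak m_L(k^{(i)})$ coincide. Since $\sum g_i\equiv1$, it follows that $\cT_0=F_L$. For $n\ge1$, we get on this hyperplane that
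\begin{equation}\label{dmu}
\partial_{k_4}^n\mu=\sum_{i=1}^3\sum_{b=1}^n\binom nb(\partial_{k_4}^{n-b}g_i)\,d_{i,b},\qquad d_{i,b}=\lambda^{(b)}(k_4)+\lambda^{(b)}(-k_i)-\sum_{j\le3,\ j\ne i}\lambda^{(b)}(k_4+k_j).
\end{equation}
In particular, $E_L=\px\cT_1$ has symbol $k_4\sum_{i\le3}g_id_{i,1}$, which is a smoothed version of \eqref{defE}.

We call a weight $\varpi$ \emph{temperate} if $\varpi(x+y)\le C\langle y\rangle^C\varpi(x)$. We call a multiplier \emph{tame} if its symbol is smooth and is constant on each side of a fixed interval. The kernel of a tame multiplier has the form $c\delta_0+\mathrm{p.v.}\,\rho(x)/x$ with $\rho$ Schwartz. Splitting $\R$ into unit intervals, we see that it is bounded on $L^q(\varpi\,dx)$ for $1<q<\infty$, with a norm controlled by finitely many derivatives of the symbol. Symbols in $C_c^\infty$ also give bounded operators for $q=1,\infty$.

In the next two lemmas, $\|\cdot\|_q$ is the norm of $L^q(\varpi\,dx)$ with $\varpi$ temperate, and $(q_1,q_2,q_3;q)$ is one of
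\[
(6,6,6;2),\qquad(4,4,\infty;2),\qquad(3,3,3;1).
\]

\begin{lemma}\label{lem:holder}
Let $S$ be a multiplier with symbol in $C_c^\infty$. Then $\|F_L(f_1,f_2,Sf_3)\|_q\le C\prod\|f_i\|_{q_i}$ for the first two sets of exponents, and $\|SF_L(f_1,f_2,f_3)\|_q\le C\prod\|f_i\|_{q_i}$ for the first and third.
\end{lemma}

\begin{proof}
Let $k_a$ be the frequency that is cut off by $S$. On the hyperplane,
\[
\mathfrak m_L=\lambda(k_a)-k_a\sum_{i\ne a}\lambda'(k_i)-\sum_{i\ne a}\big[\lambda(k_i+k_a)-\lambda(k_i)-k_a\lambda'(k_i)\big].
\]
The multiplier $\lambda'$ is tame. After the cutoff, each bracket belongs to $C_c^\infty(\R^2)$, so it is a rapidly convergent superposition of translations. The result follows from H\"older's inequality.
\end{proof}

\begin{lemma}\label{lem:dyadic}
Let $n\ge1$, and let $U=P_{j_4}\cT_n(P_{j_1}f_1,P_{j_2}f_2,P_{j_3}f_3)$ and $j_{\min}=\min_{i\le4}j_i$. Then $U=0$ unless $j_4\le\max(j_1,j_2,j_3)+3$, and
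\[
\|U\|_q+2^{-j_{\min}}\|\px U\|_q\le C_n\prod_{i\le3}\|P_{j_i}f_i\|_{q_i}.
\]
\end{lemma}

\begin{proof}
The first statement follows from the frequency supports. We say that a symbol $\sigma$, smoothly cut off to a neighborhood of the dyadic box, has size $A$ if $|\partial^\gamma\sigma|\le C_\gamma A2^{-\sum\gamma_ij_i}$ for all $\gamma$. Such a symbol can be written as $\sigma(k)=\int\check\sigma(\alpha)e^{i\alpha\cdot k}d\alpha$ with $\alpha\in\R^4$, where, for every $p$,
\begin{equation}\label{transl}
\int|\check\sigma|\langle\alpha\rangle^pd\alpha\le C_pA,\qquad\int|\check\sigma||\alpha|\langle\alpha\rangle^pd\alpha\le C_pA2^{-j_{\min}}.
\end{equation}
Each term of $d_{i,b}$ is either a symbol of size $1$ or a tame function of the sum of two input frequencies. In the latter case, it acts on the product of those two inputs, whose exponent lies in $(1,\infty)$. Hence $\sigma d_{i,b}$ satisfies H\"older's inequality with constant $CA$.

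The factors $\partial_{k_4}^{n-b}g_i$ in \eqref{dmu} have size $1$, which gives the bound for $U$. For $\px U$, take $i=1$, say. The factor $k_4\partial_{k_4}^{n-b}g_1$ has size $2^{\min(j_1,j_4)}$. Since $k_4+k_3=-k_1-k_2$, the terms of $d_{1,b}$ cancel in pairs when $\min(j_2,j_3)\le\min(j_1,j_4)-C$. On the remaining boxes, the size is therefore at most $C2^{j_{\min}}$.
\end{proof}

\section{Weighted estimates}\label{sec:loc}

Let $v$ be a solution with $v_0\in\mathcal X$, $M(v_0)=1$ and $h=\cH(v_0)\ge1$. We use the weight
\[
W(x)=(R^2+x^2)^N,\qquad N=20,
\]
where $R\ge1$ will be fixed later. From now on, $C$ denotes an absolute constant. The constants in $C_R$, $\lesssim$ and $O(\cdot)$ may depend on $R$, but not on $v$. The weights $W$ and $W''$ are temperate uniformly in $R$, and
\begin{equation}\label{W}
\begin{gathered}
(W')^2\le\tfrac{40}{39}WW'',\qquad1\le W''\le CR^{-2}W,\qquad|W^{(n+2)}|\le CR^{-n}W'',\\
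W''(x)\le\big(1+CR^{-1}\langle x-y\rangle^C\big)W''(y).
\end{gathered}
\end{equation}
We write $\|\cdot\|_*$ and $\ip\cdot\cdot_*$ for the norm and inner product of $L^2(W''dx)$.

The solution develops algebraic tails, so we must filter it before integrating against $W$. Fix an even function $\varsigma\in C_c^\infty$ such that $(1-\varsigma(k))/k^N$ is smooth and positive. Let $S$ be the multiplier with symbol $\varsigma$, and set $l=Sv$ and $z=v-l$. Define
\[
\tn g=\|g\|_{L^2}+\|x^N\px^Ng\|_{L^2}\approx\sum_{n\le N}\|(k\partial_k)^n\hat g\|_{L^2}.
\]
The equivalence holds because $x^N\px^N$ is a polynomial of degree $N$ in the skew-adjoint operator $x\px+\frac12$. The Leibniz rule in $k$ gives
\begin{equation}\label{filter}
\|\langle x\rangle^N(1-S)g\|_{L^2}\le C\tn g .
\end{equation}
Proposition~\ref{prop:local} then shows that $z$ is continuously differentiable in $\tau$ with values in $\langle x\rangle^{-N}H^\infty$, which justifies the calculations below. We set
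\[
I=1+\int Wz^2dx,\qquad\cA=\|F_L(z)\|_*,\qquad\cB=\sum_{j\ge0}2^{2j}\int W''|P_jz|^6dx,\qquad X=h^{3/4}I^{1/2}.
\]
The leading terms in our estimates have size $\cA$, and $X$ measures the lower-order terms.

\subsection{Lower-order terms}

\begin{lemma}\label{lem:low}
We have
\begin{align}
\int W|z|^qdx&\lesssim h^{(q-2)/4}I&&\text{for }2\le q\le6,\label{Lq}\\
\sum_{j\ge0}(1+j)\|P_jz\|_{L^q(W'')}&\lesssim\big(h^{(q-1)/4}I\big)^{1/q}&&\text{for }3\le q\le6.\label{Lqj}
\end{align}
Moreover, for $1\le n\le2N$,
\begin{gather}
\|\cT_n(z)\|_*+\|\cT_n(z,z,l)\|_*+\|\px\cT_n(z,z,l)\|_*\lesssim X,\qquad\|\cT_n(z)\|_{L^1(W'')}\lesssim h^{1/2}I,\label{Tn}\\
\|\px\cT_n(z)\|_*\le C\cB^{1/2}.\label{dTn}
\end{gather}
\end{lemma}

\begin{proof}
A homogeneous dyadic piece $u_j$ of a function $u$ satisfies $\|u_j\|_{L^4}\le C2^{-j/4}\cH(u)^{1/4}$, because its kernel has mean zero. Bernstein's inequality gives $\|u_j\|_{L^6}\le C\min(2^{j/3}\|u\|_{L^2},2^{-j/6}\cH(u)^{1/4})$. Summing over $j$, we get that $\|u\|_{L^6}^6\le C\|u\|_{L^2}^2\cH(u)$.

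We apply this inequality to $u=\rho z$, where $\rho$ ranges over the integer translates of a fixed bump function. We have $\cH(\rho z)\le C(\cH(z)+\|z\|_{L^4}^4)\le Ch$. Summing with the weight $W$ gives \eqref{Lq} for $q=6$, and the other cases follow by interpolation.

The bound \eqref{Lq} also holds for $P_jz$. Furthermore, $\|P_jz\|_{L^\infty}\le Ch^{1/4}$ and $\|P_jz\|_{L^3}^3\le C2^{-j/2}h^{1/2}$, so $\int|P_jz|^qdx\le C2^{-j/2}h^{(q-1)/4}$. Since $W''\le CW^{1-1/N}$, H\"older's inequality gives $\int W''|P_jz|^qdx\lesssim2^{-j/(2N)}h^{(q-1)/4}I$. This proves \eqref{Lqj}.

The estimates \eqref{Tn} follow from \eqref{Lqj} and Lemma~\ref{lem:dyadic}, because $l$ has bounded frequency and $\|l\|_{L^\infty}\le C$. Finally, let $\beta_j=2^{j/3}\|P_jz\|_{L^6(W'')}$. On the nonzero boxes, $j_{\min}-\frac13(j_1+j_2+j_3)\le1-\frac13\max_i|j_i-j_4|$. Therefore
\[
\|P_{j_4}\px\cT_n(z)\|_*\le C\Big(\sum_j2^{-|j-j_4|/9}\beta_j\Big)^3 .
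\]
Multiplication by the polynomial $W''$ does not enlarge Fourier supports, so nonadjacent pieces are orthogonal in $L^2(W'')$. Young's inequality in $\ell^6$ gives \eqref{dTn}.
\end{proof}

\subsection{The filtered equation}

Define
\[
\cF=F_L(z)+3F_L(z,z,l)+az^2+bz,\qquad a=3\cK v,\qquad b=6lLl-3Ll^2+6l\cK v-3\cK v^2 .
\]

\begin{lemma}\label{lem:eq}
We have $z_\tau+\px\cF=f$, where $\|f\|_{L^2(W)}\lesssim h^{1/2}I^{1/2}$. In addition,
\begin{gather}
\|a\|_{W^{1,\infty}}+\|b\|_{W^{1,\infty}}\le C,\qquad\|l_\tau\|_{L^\infty}+\|a_\tau\|_{L^\infty}+\|b_\tau\|_{L^\infty}\le Ch,\label{coef}\\
\|\cF-F_L(z)\|_{L^2(W)}\lesssim h^{1/4}I^{1/2},\qquad4h\le\cA+C_RX.\label{lowerA}
\end{gather}
\end{lemma}

\begin{proof}
Substituting $\Lambda=L+\cK$ and $v=z+l$ in \eqref{cub}, we find that $F(v)=\cF+\cR$, where
\[
\cR=3[[L,l],l]z+F_L(l)+3l^2\cK v-3l\cK v^2+\cK v^3 .
\]
Thus $f=\px S\cF-\px(1-S)\cR$.

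The functions $l$, $\cK v$, $\cK v^2$ have fixed compact Fourier support and are bounded in $L^2$, since $M=1$. This proves the first part of \eqref{coef}. Lemma~\ref{lem:holder} and \eqref{Lq} then give the first part of \eqref{lowerA}, as well as $\|\px S\cF\|_{L^2(W)}\lesssim h^{1/2}I^{1/2}$.

The symbol of $[[L,l],l]$ is a second difference of $\lambda$, which vanishes at high frequency. We may therefore replace $z$ in this term by $S'z$, where $S'$ has a fixed symbol in $C_c^\infty$. In particular, $\cR$ has fixed compact Fourier support. To estimate it, we use three facts.
\begin{itemize}
\item The Moser inequality on each dyadic interval in $x$ gives $\tn{g_1g_2}\le C(\tn{g_1}\,\|g_2\|_{L^\infty}+\|g_1\|_{L^\infty}\tn{g_2})$.
\item By the Fourier description of $\tn\cdot$, the operators $\cK$ and $L$ are bounded in this norm on functions with fixed compact Fourier support. Also, $\tn{\cK g}+\tn{S'g}\le C\|\langle x\rangle^Ng\|_{L^2}$ for any $g$.
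\item We have $\tn l\lesssim I^{1/2}$, since $\px^Nl$ is obtained from $z$ by the $C_c^\infty$ symbol $(ik)^N\varsigma/(1-\varsigma)$.
\end{itemize}
Writing $\cK v^n=\cK l^n+\cK(v^n-l^n)$ and using \eqref{Lq}, we obtain $\tn{\cK v^n}\lesssim h^{1/2}I^{1/2}$ for $n=1,2,3$. Hence $\tn\cR\lesssim h^{1/2}I^{1/2}$, and \eqref{filter} completes the estimate of $f$. The second part of \eqref{lowerA} follows from $4h=\ip{F(v)}v\le\|\cF\|_{L^2}+\|\cR\|_{L^2}$.

For the time derivatives, symmetrization of the integral in \eqref{cub} gives $|\ip{F(v)}g|\le4h^{3/4}\cH(g)^{1/4}$ and
\[
\ip{F(v)}{gv_x}=-\frac1{8\pi}\iint\frac{(v(x)-v(y))^4}{(x-y)^2}\Big[g'(x)+g'(y)-2\frac{g(x)-g(y)}{x-y}\Big]dx\,dy .
\]
For a fixed $g\in H^\infty$, we also have $\cH(g'v)\le Ch$. It follows that the $\tau$-derivatives of $\int gv\,dx$ and $\int gv^2dx$ are bounded by $Ch$. Taking for $g$ the translates of the kernels of $S$ and $\cK$, we get the second part of \eqref{coef}.
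\end{proof}

\subsection{Localization of the flux inequality}

\begin{lemma}\label{lem:window}
We have
\[
\|F_L(z)-E_L(z)\|_*\le\big(\sqrt{3/2}+CR^{-1}\big)\cA+C_RX,\qquad\cB^{1/2}\le C\cA+C_RX .
\]
\end{lemma}

\begin{proof}
Let $P^\sharp=\sum_{j\ge j_0}P_j$, where $j_0$ is a large absolute constant. Put $z^\sharp=P^\sharp z$, $\chi_y=\chi(\cdot-y)$ and $u_y=\chi_yz^\sharp$. Then $u_y$ is a Schwartz function whose Fourier transform vanishes near $0$. By Lemmas~\ref{lem:holder}--\ref{lem:low}, replacing $z$ by $z^\sharp$ in $F_L(z)$ or $E_L(z)$, or applying $P^\sharp$ to the result, produces an error $O(X)$ in $\|\cdot\|_*$.

\emph{Comparison of $F$ and $F_L$.} With $\mathcal C_n=\Lambda\chi_y^n-\chi_y^nL$, we have
\[
F(u_y)-\chi_y^3F_L(z^\sharp)=3u_y^2\,\mathcal C_1z^\sharp-3u_y\,\mathcal C_2(z^\sharp)^2+\mathcal C_3(z^\sharp)^3 .
\]
Here $\mathcal C_n=\cK\chi_y^n+[L,\chi_y^n]$, and $\cK$ has an integrable kernel. The commutator equals $-i(\chi_y^n)'\lambda'(-i\px)$ plus an operator whose kernel is a Schwartz function centered at $(y,y)$. Thus $\mathcal C_n$ maps $L^q(\langle x-y\rangle^{-4N}dx)$ to $L^q$ for $1<q<\infty$, uniformly in $y$. By H\"older's inequality and \eqref{Lq},
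\begin{equation}\label{win1}
\int W''(y)\|F(u_y)-\chi_y^3F_L(z^\sharp)\|_{L^2}^2dy\lesssim\int W''|z^\sharp|^6dx\lesssim X^2 .
\end{equation}
Using $\int\chi^6dx=1$ and \eqref{W}, we conclude that
\begin{equation}\label{win2}
\Big(\int W''(y)\|F(u_y)\|_{L^2}^2dy\Big)^{1/2}\le(1+CR^{-1})\cA+C_RX .
\end{equation}

For any family of functions $g_y$, the Cauchy-Schwarz inequality in $y$ gives
\[
\Big\|\int\chi_y^3g_y\,dy\Big\|_*^2\le(1+CR^{-1})\int W''(y)\|g_y\|_{L^2}^2dy .
\]
Let $\bar F=\int\chi_y^3F(u_y)dy$ and $\bar E=\int\chi_y^3E(u_y)dy$. From \eqref{win1}, \eqref{win2} and Proposition~\ref{prop:key}, we obtain
\begin{equation}\label{win3}
\|\bar F-F_L(z^\sharp)\|_*\lesssim X,\qquad\|\bar F-\bar E\|_*\le\big(\sqrt{3/2}+CR^{-1}\big)\cA+C_RX .
\end{equation}

\emph{Comparison of $E$ and $E_L$.} As a trilinear operator in $z^\sharp$, the average $\bar E$ has symbol $\int e(k+\zeta)\nu(\zeta)d\zeta$, where
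\[
\nu(\zeta)=(2\pi)^{-3}\hat\chi(\zeta_1)\hat\chi(\zeta_2)\hat\chi(\zeta_3)\widehat{\chi^3}(\zeta_4),\qquad\zeta_4=-\zeta_1-\zeta_2-\zeta_3 .
\]
The image of $\nu$ under each map $\zeta\mapsto\zeta_4+\zeta_j$ with $j\le3$ is $\hat\kappa/2\pi$. Hence, on a box with $j_{\min}\ge j_0$, we have $\int d_i(k+\zeta)\nu\,d\zeta=d_{i,1}(k)$. With $\sigma_i=k_4g_i$, the symbol of $\bar E-E_L$ on such a box is therefore
\[
\sum_{i\le3}\int[\sigma_i(k+\zeta)-\sigma_i(k)]\,d_i(k+\zeta)\nu\,d\zeta=\sum_{i\le3}\int\check\sigma_i(\alpha)e^{i\alpha\cdot k}\Big[\int(e^{i\alpha\cdot\zeta}-1)\,d_i(k+\zeta)\nu\,d\zeta\Big]d\alpha .
\]
As in Lemma~\ref{lem:dyadic}, each term either vanishes or has $\sigma_i$ of size $C2^{j_{\min}}$. The last bracket is a sum of tame functions of one frequency or of a pair sum, with $C^p$-norms at most $C_p|\alpha|\langle\alpha\rangle^p$. By \eqref{transl}, each box satisfies H\"older's inequality with a uniform constant. Summing with the help of \eqref{Lqj}, we get that
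\[
\|P^\sharp(\bar E-E_L(z^\sharp))\|_*\lesssim X .
\]
Commuting $P^\sharp$ with $\sqrt{W''}$ shows that its norm on $L^2(W'')$ is at most $1+CR^{-1}$. The first estimate of the lemma now follows from \eqref{win3}.

\emph{The bound for $\cB$.} The terms with $j\le j_0$ contribute $O(X^2)$ to $\cB$. For $j>j_0$, we write $\chi_yP_jz=P_ju_y+[\chi_y,P_j]z^\sharp$ and observe that
\[
\int W''(y)\|[\chi_y,P_j]z^\sharp\|_{L^6}^6dy\le C2^{-6j}\int W''|z^\sharp|^6dx .
\]
We apply the second inequality in \eqref{key} to $u_y$, integrate against $W''(y)$, and use \eqref{win2}.
\end{proof}

\section{Modified energy estimates}\label{sec:energy}

For a polynomial $w$ of degree at most $2N$, define the symmetric four-linear form
\[
\cG_w(f_1,\dots,f_4)=\frac1{(2\pi)^4}\int w(x)\int_{\R^4}\mu(k)\prod_{j=1}^4\hat f_j(k_j)e^{ik_jx}\,dk\,dx .
\]
Transposing the multiplier that acts on $f_4$ gives the finite expansion
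\begin{equation}\label{expand}
\cG_w(f_1,\dots,f_4)=\sum_{n\ge0}\frac1{n!}\ip{w^{(n)}\cT_n(f_1,f_2,f_3)}{f_4}.
\end{equation}
By continuity, this formula and the symmetry extend from Schwartz functions to the case where three arguments lie in $\langle x\rangle^{-N}H^\infty$ and the other lies in $H^\infty$. We define the modified energy $G$ and the mass flux $J$ by
\[
G=\frac14\cG_{W'}(z,z,z,z)+\cG_{W'}(z,z,z,l)+\int W'\Big(\frac a3z^3+\frac b2z^2\Big)dx,\qquad J=\ip{W'z}{F_L(z)}.
\]
Below, $\delta_1$ and $\delta_2$ denote terms that satisfy
\[
|\delta_1|\le CR^{-1}\cA+C_RX,\qquad|\delta_2|\le CR^{-1}\cA^2+C_RX^2 .
\]
By \eqref{dTn} and Lemma~\ref{lem:window}, the quantity $R^{-1}\|\px\cT_n(z)\|_*$ is of type $\delta_1$.

\subsection{The weighted mass}

\begin{lemma}\label{lem:mass}
We have
\[
\frac{dI}{d\tau}=2J+O(h^{1/2}I),\qquad4G=J+O(h^{3/4}I),\qquad\ip{W'z}{E_L(z)}=\frac J4+\delta_1I^{1/2}.
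\]
\end{lemma}

\begin{proof}
Let $\cL=LW\px-\px WL$. This symmetric operator is a finite sum of derivatives of $W$ times multipliers whose symbols, $k\lambda'-\lambda$ and $k\lambda^{(n)}$ with $n\ge2$, belong to $C_c^\infty$. Integration by parts gives
\begin{equation}\label{Lid}
\ip{Wz_x}{F_L(z)}=\ip{z^3}{\cL z}-\frac34\ip{z^2}{\cL z^2}=O(h^{1/2}I),
\end{equation}
where we have used \eqref{Lq}. Linearizing the identity in the direction $l$, we also get that
\[
3\ip{Wz_x}{F_L(z,z,l)}+\ip{Wl_x}{F_L(z)}=3\ip{z^2l}{\cL z}+\ip{z^3}{\cL l}-3\ip{zl}{\cL z^2}=O(h^{1/4}I).
\]
Since $Wl_x$ has fixed compact Fourier support, Lemma~\ref{lem:holder} shows that $\ip{Wl_x}{F_L(z)}=O(h^{1/4}I)$. After an integration by parts, $\ip{Wz_x}{az^2+bz}$ satisfies the same bound. The first assertion now follows from Lemma~\ref{lem:eq} and
\[
\frac{dI}{d\tau}=2\ip{W'z+Wz_x}\cF+2\ip{Wz}f .
\]

By \eqref{expand} and \eqref{Tn}, we have $\cG_{W'}(z,z,z,z)=J+O(XI^{1/2})$. The other terms in $G$ are $O(XI^{1/2})$, as we see by writing $\cG_{W'}(z,z,z,l)=\cG_{W'}(z,z,l,z)$. This proves the second assertion.

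Finally, translation invariance gives $4\cG_W(z,z,z,z_x)=-\cG_{W'}(z,z,z,z)$. We expand the left-hand side by \eqref{expand}, use \eqref{Lid} for $n=0$, and integrate by parts for $n\ge1$. The result is
\[
\ip{W'z}{E_L(z)}=\frac J4-\sum_{n\ge2}\frac1{n!}\ip{W^{(n)}\px\cT_n(z)}z+O(XI^{1/2}).
\]
The sum is of type $\delta_1I^{1/2}$, because $\|z\|_*\le CR^{-1}I^{1/2}$.
\end{proof}

\subsection{The weighted energy}

\begin{proposition}\label{prop:G}
If $R$ is a sufficiently large absolute constant, then
\[
2\frac{dG}{d\tau}\ge\frac{\cA^2}{20}+\frac{J^2}I-C_RX^2 .
\]
\end{proposition}

\begin{proof}
Let $V=\sum_{n\ge1}\frac1{n!}W^{(n+1)}[\cT_n(z)+3\cT_n(z,z,l)]$. By \eqref{expand} and the symmetry of $\cG_{W'}$,
\[
\frac{dG}{d\tau}=\ip{W'\cF+V}{f-\px\cF}+\cG_{W'}(z,z,z,l_\tau)+\int W'\Big(\frac{a_\tau}3z^3+\frac{b_\tau}2z^2\Big)dx .
\]
The last two terms are $O(h^{3/2}I)=O(X^2)$. This follows from \eqref{coef}, \eqref{Lq}, and the $L^1$-estimates in Lemma~\ref{lem:holder} and \eqref{Tn}. By \eqref{W} and Lemma~\ref{lem:eq}, the term containing $f$ is $O((\cA+X)X)$. Moreover,
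\[
-\ip{W'\cF+V}{\px\cF}=\frac12\|\cF\|_*^2+\ip{V_x}\cF .
\]
Equations \eqref{W}, \eqref{Tn} and \eqref{dTn} show that $\|V_x/W''-E_L(z)\|_*$ is of type $\delta_1$. Writing $F_L=F_L(z)$ and $Y=F_L(z)-E_L(z)$, we therefore have
\begin{equation}\label{dG}
2\frac{dG}{d\tau}=3\cA^2-2\ip Y{F_L}_*+\delta_2 .
\end{equation}

Let $U=W'z/W''$. By \eqref{W}, Lemma~\ref{lem:window} and Lemma~\ref{lem:mass},
\[
\|U\|_*^2\le\tfrac{40}{39}I,\qquad\ip{F_L}U_*=J,\qquad\ip YU_*=\tfrac34J+\delta_1I^{1/2},\qquad\|Y\|_*^2\le\tfrac32\cA^2+\delta_2 .
\]
In particular, $J^2/I\le\frac{40}{39}\cA^2$. Expanding a square, we find that
\[
0\le\Big\|\frac23Y-\frac32F_L+\frac JIU\Big\|_*^2\le\frac{35}{12}\cA^2-2\ip Y{F_L}_*-\frac{38}{39}\frac{J^2}I+\delta_2 .
\]
Using this inequality in \eqref{dG}, we get that
\[
2\frac{dG}{d\tau}\ge\frac{\cA^2}{12}+\frac{38}{39}\frac{J^2}I+\delta_2\ge\Big(\frac1{12}-\frac{40}{39^2}\Big)\cA^2+\frac{J^2}I+\delta_2 .
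\]
The coefficient of $\cA^2$ exceeds $1/20$, so the result follows for large $R$.
\end{proof}

\subsection{The Riccati inequality and the lifespan}

We now fix $R$, so that all constants are absolute, and set $\Gamma=8G/I$. By Lemma~\ref{lem:mass}, both $\Gamma$ and $I^{-1}dI/d\tau$ equal $2J/I+O(h^{3/4})$. Proposition~\ref{prop:G} gives
\[
\frac{d\Gamma}{d\tau}=\frac8I\frac{dG}{d\tau}-\frac\Gamma I\frac{dI}{d\tau}\ge\frac{\cA^2}{6I}-Ch^{3/2}.
\]
By \eqref{lowerA} and $J^2\le2I\cA^2$, we also have $\Gamma^2+h^2/I\le C(\cA^2/I+h^{3/2})$. Thus there is an absolute constant $c>0$ such that
\begin{equation}\label{ric}
\frac{d\Gamma}{d\tau}\ge c\Big(\Gamma^2+\frac{h^2}I\Big)-Ch^{3/2},\qquad\frac d{d\tau}\log I\le\Gamma+Ch^{3/4}.
\end{equation}

Suppose that $I(0)\le I_0$ and that $h$ is sufficiently large in terms of $I_0$. Put
\[
\alpha=(4I_0)^{-1/2},\qquad\tau_1=\frac\pi{c\alpha h},\qquad\Gamma_1=\frac1{2\tau_1}.
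\]
As long as $\tau\le\tau_1$ and $\Gamma\le\Gamma_1$, the second inequality in \eqref{ric} gives $I\le3I_0$. The first then gives $d\Gamma/d\tau\ge c(\Gamma^2+\alpha^2h^2)$. No finite function satisfies this inequality on all of $[0,\tau_1]$. Hence, if $T_*>\tau_1$, then $\Gamma$ exceeds $\Gamma_1$ by time $\tau_1$. From then on, $d\Gamma/d\tau\ge c\Gamma^2/2$. Since $\Gamma$ is finite on $[0,T_*)$, we conclude that
\begin{equation}\label{life}
T_*\le\tau_1+\frac2{c\Gamma_1}=\frac{C(I_0)}h .
\end{equation}

Now let $0\ne v_0\in\mathcal X$ be arbitrary. The symmetry $v\mapsto Av(x,A^2\tau)$ allows us to assume that $M=1$. The symmetry $v\mapsto B^{1/2}v(Bx,B^3\tau)$ preserves $M$ and $\tn{v_0}$, and it multiplies $\cH(v_0)>0$ by $B^2$. By \eqref{filter}, $I(0)$ is bounded independently of $B$. Therefore \eqref{life} applies for large $B$, and $T_*<\infty$. Proposition~\ref{prop:local} shows that $v_x$ is unbounded.

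If $v_0$ is supported in an interval of length $\ell$, then $\cH(v_0)\ge c\ell^{-1}\int v_0^4dx\ge c\ell^{-2}$. We center the interval at $0$ and take $B$ to be a large absolute multiple of $\ell$. The rescaled data are then supported in $[-1,1]$, so $I(0)\le C$, and their energy exceeds the corresponding threshold. Undoing the scalings in \eqref{life} gives $T_*\le C\ell M/\cH$. This proves Theorem~\ref{thm:main}.

\appendix

\section{Smooth solutions}\label{app:local}

The Cauchy problem for \eqref{cub} is locally well-posed in $H^n(\R)$ for integers $n\ge3$ \cite[Section 2]{HMSZ}. Conservation of $M$ and $\cH$ follows from $\nabla\cH=F$ and translation invariance. We need two further facts.

\begin{proposition}\label{prop:local}
If $v_0\in H^\infty$, then the lifespan $T_*$ in $H^n$ is independent of $n\ge3$, and $v_x$ is unbounded if $T_*<\infty$. If $v_0\in\mathcal X$, then $(x\px)^nv\in C^1([0,T_*);H^\infty)$ for every $n$.
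\end{proposition}

\begin{proof}
Let $d=x-y$, $\Delta v=v(x)-v(y)$ and $Q=\Delta v/d$. Then
\begin{equation}\label{lin}
F'(v)g=\frac3\pi\int Q^2\,(g(x)-g(y))\,dy .
\end{equation}
Suppose that $v_x$ is bounded, so that $v$ is bounded as well. We allow constants to depend on these bounds, and put $y_n=\|v\|_{H^n}$. We have $|\nabla Q^2|\le C\min(|d|^{-1/2}y_n,|d|^{-1},|d|^{-2})$. Integration by parts and Schur's test give
\[
|\ip{\px^nv}{F'(v)\px^{n+1}v}|\le Cy_n^2\log(2+y_n).
\]
The other terms in $\px^{n+1}F(v)$ are multiples of $\int\Delta v^{(a)}\Delta v^{(b)}\Delta v^{(c)}d^{-2}dy$, where $a+b+c=n+1$ and $n\ge a\ge b\ge c$. For fixed $d$, the $L^2_x$-norm of the integrand is at most
\[
C\min\big(|d|^{-1/2}y_n^3,\ |d|^{-1}y_n,\ |d|^{-2}y_n\big).
\]
The first bound follows from Sobolev embedding, since $b\le n-1$ and $c\le n-2$. The other two follow from the Gagliardo-Nirenberg inequalities for $v_x$; for the second, we first use $\|\Delta v^{(c)}\|_{L^q}\le|d|\,\|v^{(c+1)}\|_{L^q}$. Thus $dy_n/d\tau\le Cy_n\log(2+y_n)$, which proves the first statement.

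For $v\in H^\infty$, formula \eqref{lin} shows that $\px F'(v)$ is the sum of a transport operator with smooth coefficients and a smoothing operator. The linearized equation therefore satisfies energy estimates in every $H^j$.

The dilates $v^s(x,\tau)=v(e^sx,\tau)$ solve $v^s_\tau+e^{-2s}\px F(v^s)=0$. Fix $T<T_*$, and suppose that $(x\px)^pv\in C([0,T];H^\infty)$ for $p\le n$. Then $w^s=\partial_s^nv^s$ belongs to the same space. The difference $w^s-w^0$ solves a linear equation of the type just described, with data and forcing of order $|s|$ in every $H^j$. When $n=0$, we average \eqref{lin} between $v$ and $v^s$ to obtain this equation. Dividing by $s$ and letting $s\to0$, we get that $(x\px)^{n+1}v$ is bounded in $H^\infty$. The equation then gives its regularity in $\tau$, and the result follows by induction.
\end{proof}

\section{An identity on a triangle}\label{app:tri}

Let $\psi$ be a smooth, real, symmetric function on the triangle $r,s,t\ge0$, $r+s+t=1$, which we equip with the measure $ds\,dt$. As in Section~\ref{sec:key}, a tilde interchanges $s$ and $t$, and
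\[
\xi_3=\int_r^s\psi(p,r+s-p,t)\,dp,\quad\Phi_3=\int_0^r\xi_3(\sigma,r+s-\sigma,t)\,d\sigma,\quad\eta_3=\xi_3(\sigma,r+s-\sigma,t)-\xi_3(r,s,t).
\]
Define
\[
\cN=\iint\Phi_3\tilde\Phi_3,\qquad\cN_1=\iint r\,\Phi_3\tilde\Phi_3,\qquad\cQ=\iint st\int_0^r\eta_3\tilde\eta_3\,d\sigma .
\]

\begin{lemma}\label{lem:tri}
There is a function $\omega$, depending linearly on $\psi$, such that $\omega_{st}=2\psi$ in the coordinates $(s,t)$ and
\[
\cN=\iint\omega^2,\qquad\cN_1+2\cQ=3\iint r\omega^2\le2\cN .
\]
\end{lemma}

\begin{proof}
\emph{Potentials.} In the coordinates $(s,t)$, let $D_1=\partial_s-\partial_t$, $D_2=\partial_t$ and $D_3=-\partial_s$. These are the derivatives parallel to the sides $r=0$, $s=0$ and $t=0$, and their sum is zero. Let $\xi_1=\xi_3(s,t,r)$ and $\xi_2=\xi_3(t,r,s)=-\tilde\xi_3$.

Since $D_i\xi_i=-2\psi$ for each $i$, there are unique functions $\omega_1,\omega_2,\omega_3$ that vanish at the center of the triangle and satisfy
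\[
D_j\omega_i=\xi_k\qquad\text{whenever }\{i,j,k\}=\{1,2,3\}.
\]
They are permuted by the permutations of $(r,s,t)$. Their sum has zero gradient, so $\omega_1+\omega_2+\omega_3=0$. Hence there is a unique $\Theta$ that vanishes at the center and satisfies $D_i\Theta=\omega_i$. It is odd under transpositions, so it vanishes at the vertices.

We take $\omega=\omega_1$, which satisfies $\omega_t=\xi_3$, $\omega_s=\tilde\xi_3$ and $\omega_{st}=2\psi$. On the side $r=0$, put $\theta(t)=-\Theta(0,1-t,t)$, so that $\theta'=\omega$ there. Let
\[
\mathsf A=\iint r\omega^2,\qquad\mathsf B=\iint s\omega^2,\qquad\mathsf T=\int_0^1t(1-t)(\theta')^2dt,\qquad\mathsf U=\int_0^1\theta^2dt .
\]
By symmetry, $\mathsf U$ is the integral of $\Theta^2$ along any side. Using $2\omega_i\omega_j=\omega_k^2-\omega_i^2-\omega_j^2$, we also find that
\begin{equation}\label{moments}
\iint s\omega_1\omega_3=\frac{\mathsf A}2-\mathsf B,\qquad\iint t\omega_2\omega_3=-\frac{\mathsf A}2 .
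\end{equation}

\emph{The forms $\cN$ and $\cN_1$.} Let $\Omega=\int_0^s\int_0^t\omega$. Since $D_3\Phi_3=\xi_3$ and $\Phi_3$ vanishes on $r=0$ and $s=0$, we have $\Phi_3=-\Omega_{tt}$ and $\tilde\Phi_3=-\Omega_{ss}$. On $r=0$, it follows that $\Omega_{ss}=\Omega_{tt}=0$ and $\Omega_s=-\Omega_t=\theta(t)$. We integrate the identity
\[
\Phi_3\tilde\Phi_3-\omega^2=\partial_s(\Omega_s\Omega_{tt})-\partial_t(\Omega_s\Omega_{st})
\]
against $1$ and against $r$. This gives $\cN-\iint\omega^2=-\int\theta\theta'dt=0$ and
\begin{equation}\label{N1}
\cN_1-\mathsf A=\iint\Omega_s(\Omega_{tt}-\Omega_{st})=-\frac12\int_{r=0}(\Omega_s-\Omega_t)^2dt=-2\mathsf U .
\end{equation}

\emph{The form $\cQ$.} Expanding $\eta_3\tilde\eta_3$, we write $\cQ=\cQ_0-2\cQ_1+\cQ_2$, where
\[
\cQ_0=\iint rst\,\omega_s\omega_t,\quad\cQ_1=\iint st\,\omega_t\tilde\Phi_3,\quad\cQ_2=\iint st\int_0^r\xi_3(\sigma,r+s-\sigma,t)\,\xi_3(\sigma,r+t-\sigma,s)\,d\sigma .
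\]
Since $rst\psi$ is symmetric and $\sum\omega_i=0$, we have $\iint rst\,\omega\omega_{st}=0$. Two integrations by parts then give
\begin{equation}\label{Q0}
\cQ_0=\frac12\iint rst\,(\omega^2)_{st}=\frac{\mathsf T}2+\frac{\mathsf A}2-\mathsf B .
\end{equation}

Next, $\partial_t\tilde\Phi_3=-\omega_s$, so $\cQ_1=-\iint s\omega_1\tilde\Phi_3+\frac12\mathsf T-\frac12\mathsf B$. The function $s\tilde\Phi_3$ is symmetric in $r$ and $t$. We may therefore replace $\omega_1$ in this integral by $\frac12(\omega_1+\omega_3)=-\frac12\Theta_t$, which gives
\[
\iint s\omega_1\tilde\Phi_3=-\frac12\iint s\Theta\omega_s=\frac{\mathsf U}4+\frac12\iint(\Theta-s\omega_3)\omega_1 .
\]
The integral of $\Theta\omega_1$ vanishes by antisymmetry, so \eqref{moments} yields
\begin{equation}\label{Q1}
\cQ_1=\frac{\mathsf T}2+\frac{\mathsf A}4-\mathsf B-\frac{\mathsf U}4 .
\end{equation}

For $\cQ_2$, fix $\sigma$, and let $\ell=1-\sigma$, $g(t)=\omega_2(\sigma,\ell-t,t)$ and $\mathsf g(t)=\int_0^tg$. At the point $(\sigma,\ell-t,t)$, we have
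\[
g'(t)=-\xi_3,\qquad g(\ell-t)=\omega_3,\qquad\mathsf g(\ell-t)=\mathsf g(t)-\Theta .
\]
The last identity holds because the two sides have the same derivative and agree at $t=\ell/2$. Integration by parts gives
\[
\iint_{s+t<\ell}st\,g'(s)g'(t)\,ds\,dt=\int_0^\ell\big[t(\ell-t)g'(t)g(\ell-t)-tg(t)g(\ell-t)+g(t)\mathsf g(\ell-t)\big]dt .
\]
We integrate over $\sigma$ and use $\mathsf g(\ell)=-\Theta(\sigma,\ell,0)$ to get that
\[
\cQ_2=-\iint st\,\xi_3\omega_3-\iint t\omega_2\omega_3+\frac{\mathsf U}2-\iint\Theta\Theta_t .
\]
The last integral vanishes. Since $-2\xi_3\omega_3=D_2\omega_1^2+D_1\omega_2^2$, the first term equals $\frac12\mathsf T+\frac12\mathsf A-\mathsf B$. Thus, by \eqref{moments},
\begin{equation}\label{Q2}
\cQ_2=\frac{\mathsf T}2+\mathsf A-\mathsf B+\frac{\mathsf U}2 .
\end{equation}

Equations \eqref{Q0}--\eqref{Q2} give $\cQ=\mathsf A+\mathsf U$, and \eqref{N1} then gives $\cN_1+2\cQ=3\mathsf A$. Finally, $\sum\omega_i=0$ implies that $\max\omega_i^2\le\frac23\sum\omega_i^2$, so
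\[
3\mathsf A=\iint\big(r\omega_1^2+s\omega_2^2+t\omega_3^2\big)\le\frac23\iint\sum_i\omega_i^2=2\cN .\qedhere
\]
\end{proof}

\end{document}
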